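\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\crefname{problem}{Problem}{Problems}

\DeclarePairedDelimiter{\norm}{\|}{\|}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\round}[1]{\lfloor #1\rceil}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Levy}{L\'evy}
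\newcommand{\Tower}{\textsf{LogNormal-Tower}}
\newcommand{\Update}{\mathsf{Update}}

\title{Optimal Universal Sketches for Frequency Moments\\ via Log-Normal \Levy{} Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\x\in\Z^n$ be updated by a turnstile stream, and let
\[
F_p=\sum_{v\in[n]}|\x(v)|^p
\]
be its $p$th frequency moment. For a fixed $p\in(0,2]$, a $(1\pm\epsilon)$-approximation of $F_p$ takes $\Theta(\epsilon^{-2}\log n)$ bits. In 2009 Nelson asked for \emph{universal} sketches, and suggested that a single sketch could serve every $p\in[0,2]$, chosen \emph{after} the stream, in only slightly more space. The best known such sketch takes $O(\epsilon^{-2}\log^2 n)$ bits.

We determine the space complexity of this problem. For every $p_0\in[0,1]$, possibly depending on $n$, and all $n^{-\Omega(1)}\le\epsilon\le\epsilon_0$, serving the exponents in $[p_0,2]$ takes
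\[
\Theta\!\left(\frac{\epsilon^{-2}\log^2 n}{\sqrt{1+p_0\log n}}\right)\ \text{bits.}
\]
There are two notable cases.
\begin{itemize}
\item For constant $p_0>0$, for example for all the norms $\ell_p$ with $1\le p\le2$, the answer is $\Theta(\epsilon^{-2}\log^{3/2}n)$. Both bounds are new. The sketch samples one compound Poisson process with log-normal jumps, and needs no random oracle.
\item For the whole range $[0,2]$ the answer is $\Theta(\epsilon^{-2}\log^2n)$. This much space is already needed for a \emph{single} exponent $p=\Theta(1/\log n)$.
\end{itemize}
The lower bounds hold for all one-pass algorithms, linear or not.
\end{abstract}

\section{Introduction}

Frequency moments have been a test case for streaming algorithms since the work of Alon, Matias, and Szegedy~\cite{AMS}. Their $F_2$ sketch and Indyk's stable sketches~\cite{Indyk} cover the exponents $0<p\le2$, and Kane, Nelson, and Woodruff~\cite{KNWa} proved that $\Theta(\epsilon^{-2}\log n)$ bits are necessary and sufficient for each fixed $p$ in this range. These sketches must be told $p$ before the first update, because $p$ determines the distribution of the random projection. This paper asks what it costs to choose $p$ afterwards.

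\begin{definition}[turnstile model]
The vector $\x\in\Z^n$ starts at $0$ and receives at most $n$ operations of the following form, with $v\in[n]$ and $y\in\{-1,1\}$.
\begin{itemize}
\item $\Update(v,y)$: $\x(v)\gets\x(v)+y$.
\end{itemize}
The \emph{space} of an algorithm is the number of bits that it carries from one update to the next.
\end{definition}

Any polynomial bound on the number and size of the updates is covered by enlarging $n$, which changes only constants. Our upper bounds count stored random bits as space. Our lower bounds allow an unlimited random string for free. We use the convention $0^0=0$, so $F_0$ is the size of the support.

\begin{problem}[universal moment estimation]\label{prob:universal}
Fix a set $\mathcal P\subseteq[0,2]$. An algorithm is \emph{$\mathcal P$-universal} if, for every stream and every $p\in\mathcal P$, given $p$ only after the stream has ended, it returns $(1\pm\epsilon)F_p$ with probability at least $2/3$. How much space does it need?
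\end{problem}

Nelson posed the design of universal sketches at the 2009 Kanpur workshop, and it appears as Problem~30 in the list of open problems in sublinear algorithms~\cite{Nelson}. His leading example is $\mathcal P=[0,2]$. He suggested that interpolating between a few exponents, as in the entropy sketch of Harvey, Nelson, and Onak~\cite{HNO}, should handle it in only slightly more space than one exponent needs. The known results are as follows.

\begin{description}
\item[Universality by sampling.] Nelson's question has been answered positively, up to polylogarithmic factors, for several large families. These include classes of increasing sums~\cite{BOR}, decreasing sums~\cite{BC}, symmetric norms~\cite{BBCKY}, and subset norms in incremental streams~\cite{BKY}. The \textsf{UnivMon} system~\cite{UnivMon} applies this approach to network monitoring. These results do not determine the power of $\log n$ in \cref{prob:universal}.

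\item[Universality by harmonic decomposition.] Wang~\cite{Wang} estimates the sums $\sum_v(1-\cos(s\x(v)))$ for all $s$ from one sketch and integrates over $s$. In the random oracle model this gives a $[0,2]$-universal sketch of $O(\epsilon^{-2}\log^2n)$ bits. To our knowledge no better bound was known for any fixed interval of positive length.

\item[Lower bounds.] The known lower bounds come from one exponent at a time. They are $\Omega(\epsilon^{-2}\log n)$ for fixed $p>0$~\cite{KNWa} and $\Omega(\epsilon^{-2}\log n\log\log n)$ for $p=0$~\cite{DMWY,JLY}. They leave open whether choosing $p$ late costs anything at all.
\end{description}

\subsection{Why $\log^{3/2}n$?}

The next two subsections are informal. Throughout the paper, $L=\ln n$.

Represent $e^a$ coordinates of magnitude $e^b$ by the point $(b,a)$ in the plane. They contribute $e^{a+pb}$ to $F_p$. So $\ln F_p$ is roughly the support function, in direction $(p,1)$, of a point set inside an $L\times L$ square. A point matters for some $p$ if it sticks out of the convex hull of the others by a constant.

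If the points lie on a parabola with curvature about $1/L$, then points at spacing $\sqrt L$ all stick out. The vector can therefore hide $\sqrt L$ independent estimation problems, each exposed by a different exponent. Each should cost $\epsilon^{-2}L$ bits, for a total of $\epsilon^{-2}L^{3/2}$.

\subsection{\Levy{} Processes and Exponential Tilting}

Pettie and Wang~\cite{PW} showed that a counter $Z=\sum_v\x(v)X^{(v)}_\tau$, built from independent copies of a \Levy{} process sampled at time $\tau$, satisfies $\E e^{iZ}=\exp(-\tau\sum_v\psi(\x(v)))$, where $\psi$ is the characteristic exponent. Their \textsf{L\'evy-Tower} keeps $\epsilon^{-2}$ such counters at each of $\Theta(L)$ geometrically spaced times. As in Wang's sketch~\cite{Wang}, we may read a counter at a frequency $s$ of our choice, by evaluating $e^{isZ}$. This multiplies all jumps of the process by $s$.

The \Levy{} measure of $|x|^p$ is a power law. We assemble it at query time from rescaled copies of one jump distribution $J$, using one copy for each time $\tau$. On a logarithmic scale, the share of the power law that one copy supplies is the law of $\ln|J|$ \emph{tilted} by $|J|^p$. The wider this tilted law is, the fewer counters we need. We want it to be wide for all $p$ at once.

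A Gaussian of width $\sigma$ keeps its width under every tilt, but its center moves by $p\sigma^2$. A counter of $O(L)$ bits can absorb a move of $O(L)$. So we can afford log-normal jumps with $\sigma=\sqrt L$, and this saves a factor of $\sqrt L$ over unit jumps.

\subsection{New Results}

Below, $\epsilon_0>0$ is a small absolute constant and $n$ is sufficiently large. All implied constants are absolute.

\begin{theorem}[universal moment estimation]\label{thm:main}
Let $0\le p_0\le1$ and $n^{-1/400}\le\epsilon\le\epsilon_0$. The optimal space of a $[p_0,2]$-universal algorithm is
\[
\Theta\!\left(\frac{\epsilon^{-2}\log^2n}{\sqrt{1+p_0\log n}}\right).
\]
The upper bound holds for every $\epsilon\in(0,1/2)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
\textsf{Exponents} & \textsf{Previous lower} & \textsf{Previous upper} & \textsf{This paper}\\
\hline\hline
$[p_0,2]$, fixed $p_0\in(0,1]$ & $\log n$ \cite{KNWa} & $\log^2n$ \cite{Wang} & $\Theta(\log^{3/2}n)$\\
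$[0,2]$ & $\log n\log\log n$ \cite{DMWY,JLY} & $\log^2n$ \cite{Wang} & $\Theta(\log^2n)$\\\hline
\end{tabular}
\caption{Bits of space for \cref{prob:universal}, divided by $\epsilon^{-2}$.}
\end{table}

\cref{thm:main} follows from bounds for short intervals. For $0\le\ell\le P$ with $P>0$, define
\[
\mathcal S(P,\ell)=\epsilon^{-2}\cdot\frac LP\cdot\sqrt{1+\ell L}.
\]

\begin{theorem}[\Tower, \cref{sec:upper}]\label{thm:upper}
Let $1/L\le P\le2$, $0\le\ell\le P$, and $0<\epsilon<1/2$. There is a $([P,P+\ell]\cap[0,2])$-universal sketch with $O(\mathcal S(P,\ell)+L\log^2L)$ bits. If $P=1/L$, it can be made $[0,P+\ell]$-universal within the same bound.
\end{theorem}

\begin{theorem}[lower bound, \cref{sec:lower}]\label{thm:lower}
Let $400/L\le P\le1$, $0\le\ell\le P$, and $n^{-1/400}\le\epsilon\le\epsilon_0$. Every $[P,P+\ell]$-universal algorithm uses $\Omega(\mathcal S(P,\ell))$ bits.
\end{theorem}

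The term $L\log^2L$ is the length of a random seed. Apart from it, one exponent $P\in[400/L,1]$ costs $\Theta(\epsilon^{-2}L/P)$ bits, and universality over $[P,P+\ell]$ multiplies the cost by $\Theta(\sqrt{1+\ell L})$. Thus universality is free on an interval of length $O(1/\log n)$, but on an interval of constant length no interpolation scheme can avoid a factor of $\sqrt{\log n}$. Wang's sketch turns out to be optimal for the whole range $[0,2]$, because of the exponents of order $1/\log n$.

\begin{proof}[Proof of \cref{thm:main}]
Let $p_*=\max\{p_0,1/L\}$. The claimed bound is $\Theta(\epsilon^{-2}L^{3/2}p_*^{-1/2})$, and $\mathcal S(P,P)=\Theta(\epsilon^{-2}L^{3/2}P^{-1/2})$ for $P\ge1/L$. For the upper bound, apply \cref{thm:upper} with $\ell=P$ for each $P\in\{p_*,2p_*,4p_*,\ldots\}$ below $2$, using its last sentence if $p_0<1/L$. The main terms form a geometric series, and the seeds total $O(L\log^3L)=O(L^{3/2})$ bits. For the lower bound, apply \cref{thm:lower} with $\ell=P=\max\{p_0,400/L\}$.
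\end{proof}

\begin{remark}\label{rem:forall}
One may ask that the estimates be correct for all $p$ \emph{simultaneously}. Changing $p$ by $\epsilon/L$ changes $F_p$ by a factor of at most $e^\epsilon$. So the median of $O(\log(L/\epsilon))$ independent sketches, queried on a grid, gives this stronger guarantee. The lower bounds apply unchanged.
\end{remark}

\subsection{Organization}

\cref{sec:prelim} collects the results that we quote. \cref{sec:upper} constructs and analyzes the \Tower. \cref{sec:lower} proves the lower bound, and can be read independently. \cref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compound Poisson Counters}

Let $J$ be a symmetric random variable. The \emph{compound Poisson process} with jump $J$ is the \Levy{} process $(X_\tau)_{\tau\ge0}$ in which $X_\tau$ is a sum of $\mathrm{Poisson}(\tau)$ independent copies of $J$. Its \Levy--Khintchine formula~\cite{Sato} is
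\[
\E e^{izX_\tau}=e^{-\tau\psi(z)},\qquad\psi(z)=\E(1-\cos(zJ)).
\]
Let the $X^{(v)}$ be independent copies of $X$, and let $Z=\sum_v\x(v)X^{(v)}_\tau$. Multiplying characteristic functions gives the identity used in~\cite{PW,Wang}:
\begin{equation}\label{eq:LK}
\E\cos(sZ)=e^{-\tau\Psi(s)},\qquad\text{where }\Psi(s)=\sum_{v\in[n]}\psi(s\x(v)).
\end{equation}
For $0<p<2$ we also need the classical representation
\begin{equation}\label{eq:power}
\int_{\R}(1-\cos(xe^t))e^{-pt}\,dt=c_p|x|^p,\qquad c_p=\frac{\pi}{2\Gamma(1+p)\sin(\pi p/2)}.
\end{equation}
Note that $c_p\ge1/(2p)$ and $c_p=O(1/(p(2-p)))$.

\subsection{Endpoint Sketches and Pseudorandomness}

\begin{theorem}[\cite{AMS,KNWb}]\label{thm:endpoints}
Let $1/n\le\eta\le1/2$. In the turnstile model, with probability $99/100$, one can $(1\pm\eta)$-approximate $F_2$ in $O(\eta^{-2}L)$ bits, and $F_0$ in $O(\eta^{-2}L(\log\eta^{-1}+\log L))=O(\eta^{-2}L^2)$ bits.
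\end{theorem}

\begin{theorem}[Gopalan, Kane, and Meka {\cite[Theorem 1.1]{GKM}}]\label{thm:GKM}
For integers $a,b$ and $\eta>0$, there is a polynomial-time generator $\mathcal G:\{0,1\}^r\to[a]^b$ with $r=O(\log(ab/\eta)(\log\log(ab/\eta))^2)$ and the following property. For all functions $f_1,\ldots,f_b$ from $[a]$ to the complex unit disk, the expectation of $\prod_jf_j(y_j)$ changes by at most $\eta$ when a uniform $y\in[a]^b$ is replaced by $\mathcal G$ of a uniform seed.
\end{theorem}

\section{The \Tower{} Sketch}\label{sec:upper}

In this section we prove \cref{thm:upper}. If $\epsilon<n^{-1/2}$ we can afford to store $\x$. Otherwise it suffices to obtain relative error $O(\epsilon)$ for every $\epsilon$ between $1/n$ and a small constant, and then rescale $\epsilon$.

Enlarging $\ell$ to $1/L$ changes $\mathcal S(P,\ell)$ by a constant factor, so assume $1/L\le\ell\le P$. Let $p_{\min}$ be the smallest exponent to be served. Either $p_{\min}=P$, or else $p_{\min}=0$ and $P=\ell=1/L$. We work with ideal real-valued randomness until \cref{sec:seed}.

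\subsection{The Sketch}

Let $\sigma=\sqrt{L/\ell}$, so that $1\le\sigma\le L$. Let $U$ have the truncated Gaussian density
\[
\gamma(u)\ \propto\ \exp\!\left(-Pu-\frac{u^2}{2\sigma^2}\right),\qquad u\in[-L,L].
\]
Let $J=\pm e^U$ with an independent uniform sign, and let $X$ be the compound Poisson process with jump $J$. Put $M_p=\E|J|^p$. Since $1/n\le|J|\le n$, we have $n^{-p}\le M_p\le n^p$.

\begin{definition}[\Tower]
Let $h=\epsilon\sigma P$ and $m=\lceil1/\epsilon\rceil$. For each integer $j$ with $|jh|\le14L$, let $\tau_j=e^{jh}$. The sketch has a counter $Z_{j,r}$, initially $0$, for each such $j$ and each $r\in[m]$.
\begin{description}
\item[$\Update(v,y)$:] For all $j,r$, set $Z_{j,r}\gets Z_{j,r}+yX^{(v,j,r)}_{\tau_j}$, where the $X^{(v,j,r)}$ are independent copies of $X$.
\end{description}
It also keeps two independent sketches from \cref{thm:endpoints}. One gives an estimate $\widehat F_2$ with accuracy $\epsilon$. The other gives an estimate $\widehat F_0$ with accuracy $\epsilon n^{2p_{\min}}$. If the latter accuracy exceeds $1/2$, that sketch is omitted and $\widehat F_0=0$.
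\end{definition}

The number of counters is
\begin{equation}\label{eq:counters}
O(mL/h)=O\bigl(\epsilon^{-2}\sqrt{\ell L}/P\bigr).
\end{equation}
The two auxiliary sketches take $O(\epsilon^{-2}L+\epsilon^{-2}L^2e^{-4p_{\min}L})=O(\epsilon^{-2}L/P)$ bits. From now on we condition on their success, so that
\begin{equation}\label{eq:aux}
|\widehat F_2-F_2|\le\epsilon F_2,\qquad|\widehat F_0-F_0|\le2\epsilon n^{2p_{\min}}F_0.
\end{equation}
The query $p=0$ is answered by $\widehat F_0$. A query $p>2-n^{-2}$ is answered by $\widehat F_2$, since then $F_p=(1-O(L/n^2))F_2$. If $\x=0$, all counters and estimates vanish. So we may assume $0<p\le2-n^{-2}$ and $1\le F_p\le n^2$.

\subsection{The Profile of a Moment}

Call $p\in(0,2)$ \emph{admissible} if $p_{\min}\le p\le P+\ell$. Every admissible $p$ has $|p-P|\le\ell$. Define its \emph{profile} by
\[
H_p(\mu)=\frac{e^{-p\mu}\,\Psi(e^\mu)}{c_pM_p},\qquad\mu\in\R.
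\]
The next lemma says that the profile has mass $F_p$, and that this mass is spread over a width of at least about $\sigma$, whatever $\x$ and $p$ are.

\begin{lemma}\label{lem:profile}
For admissible $p$, the function $H_p$ is non-negative, has integral $F_p$, is at most $2F_p/\sigma$, and has total variation at most $4F_p/\sigma$.
\end{lemma}

\begin{proof}
The tilted density $\gamma_p(u)=e^{pu}\gamma(u)/M_p$ is proportional to $\exp(-(u-u_p)^2/2\sigma^2)$ on $[-L,L]$, where $u_p=(p-P)\sigma^2\in[-L,L]$. Since $\sigma\le L$, one of the intervals $[u_p-\sigma,u_p]$ and $[u_p,u_p+\sigma]$ lies in $[-L,L]$. So the normalizing integral is at least $\sigma e^{-1/2}\ge\sigma/2$. Hence $\gamma_p\le2/\sigma$. Being unimodal, $\gamma_p$ has total variation at most $4/\sigma$.

Substituting $t=\mu+u$ in the definition of $\Psi$ gives
\begin{align*}
H_p(\mu)&=\frac{e^{-p\mu}}{c_pM_p}\sum_v\int\bigl(1-\cos(\x(v)e^{\mu+u})\bigr)\gamma(u)\,du\\
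&=\int\Bigl[\frac1{c_p}\sum_v\bigl(1-\cos(\x(v)e^t)\bigr)e^{-pt}\Bigr]\gamma_p(t-\mu)\,dt.
\end{align*}
By \eqref{eq:power}, the bracket is a non-negative function of $t$ with integral $F_p$. Thus $H_p/F_p$ is a mixture of reflected translates of $\gamma_p$, and all the claims follow.
\end{proof}

The two tails of the profile depend only on $F_2$ and $F_0$. Define
\[
\alpha_p=\frac{M_2\,n^{-3(2-p)}}{2(2-p)c_pM_p},\qquad\beta_p=\frac{n^{-3p}}{p\,c_pM_p},\qquad R_p=\alpha_p\widehat F_2+\beta_p\widehat F_0.
\]

\begin{lemma}\label{lem:quadrature}
Let $p$ be admissible, and let $(\mu_j)_{j\in\Z}$ be an arithmetic progression with step $\Delta\le\epsilon\sigma$ in absolute value. Then
\[
R_p+\Delta\sum_{j:\,|\mu_j|\le3L}H_p(\mu_j)=(1\pm O(\epsilon))F_p.
\]
\end{lemma}

\begin{proof}
If $\mu\le-3L$, then $|e^\mu\x(v)J|\le1/n$. Hence $\Psi(e^\mu)=(1\pm n^{-2})e^{2\mu}M_2F_2/2$, and
\[
\int_{-\infty}^{-3L}H_p=(1\pm n^{-2})\,\alpha_pF_2.
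\]
For the other tail, note that $\ln\gamma$ is Lipschitz on $[-L,L]$ with constant $P+\ell\le4$, so $\gamma=O(1)$. The density $\gamma(\ln t)/t$ of $|J|$ is therefore $O(n)$, and it is unimodal. Integration by parts gives $|\E\cos(zJ)|=O(n/|z|)$. If $\mu\ge3L$, then $|e^\mu\x(v)|\ge n^3$ on the support of $\x$. Hence $\Psi(e^\mu)=(1\pm O(n^{-2}))F_0$, and
\[
\int_{3L}^{\infty}H_p=(1\pm O(n^{-2}))\,\beta_pF_0.
\]
Both tails are at most $F_p$, by \cref{lem:profile}. In particular $\alpha_pF_2\le2F_p$. Also $\beta_p\le2n^{-2p}\le2n^{-2p_{\min}}$ and $F_0\le F_p$. By \eqref{eq:aux}, $R_p$ equals the sum of the two tails up to $O(\epsilon F_p)$.

Finally, the restriction of $H_p$ to $[-3L,3L]$, extended by zero, has total variation at most $8F_p/\sigma$. Its Riemann sum differs from its integral by at most $\Delta\cdot8F_p/\sigma\le8\epsilon F_p$.
\end{proof}

\subsection{Estimation}

Given the query $p$, let $q=\max\{p,P\}$. Then $q$ is admissible and $P\le q\le2P$. We have $q=p$ except when $p<q=1/L$. In both cases $F_p\le F_q\le eF_p$, and the ratio
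\[
\omega(\mu)=\frac{H_p(\mu)}{H_q(\mu)}=e^{(q-p)\mu}\,\frac{c_qM_q}{c_pM_p}
\]
is $O(1)$ for $|\mu|\le3L$. Indeed, if $p<q=1/L$, then the first factor is at most $e^3$, $M_q/M_p\le e^2$, and $c_q/c_p=O(p/q)$. The right-hand side does not depend on $\x$, and we take it as the definition of $\omega$.

Let $G\in[1,n^3]$ be a guess for $F_q$. We read the counters of time $\tau_j$ at the frequency $e^{\mu_j}$, where
\begin{equation}\label{eq:nodes}
\mu_j=\frac1q\ln\frac{\sigma}{4c_qM_qG\tau_j}.
\end{equation}
These nodes form an arithmetic progression with step $\Delta=h/q\le\epsilon\sigma$ in absolute value. All sums over $j$ below run over the integers with $|\mu_j|\le3L$. For such $j$,
\[
|\ln\tau_j|\le q|\mu_j|+|\ln M_q|+\ln G+|\ln(\sigma/4c_q)|\le6L+2L+3L+3L,
\]
so the required counters are stored. Put
\[
a=\frac{4G\Delta}{\sigma}\le4\epsilon G,\qquad Y_j=\frac1m\sum_{r=1}^m\bigl(1-\cos(e^{\mu_j}Z_{j,r})\bigr).
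\]
We invert \eqref{eq:LK} with a smoothed version of the log-cosine estimator of~\cite{KNWa}. Let $\phi(y)=-\ln(1-y)$ on $[0,1/2]$, and extend $\phi$ to $[0,2]$ by its quadratic Taylor polynomial at $1/2$. Then $|\phi'|\le8$ and $|\phi''|\le4$. Define a rough statistic and a fine one:
\[
A(G)=R_q+a\sum_jY_j,\qquad\widehat F(G)=R_p+a\sum_j\omega(\mu_j)\,\phi(Y_j).
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Input:} A \Tower{} and an admissible exponent $p\le2-n^{-2}$.\;
\For{each power of two $G\in[1,n^3]$, in decreasing order}{
  compute the nodes $\mu_j$ from \eqref{eq:nodes} and the averages $Y_j$\;
  \lIf{$A(G)\ge G/4$}{\Return $\widehat F(G)$}
}
\Return $0$\;
\caption{\textsf{Moment-Query}}\label{alg:query}
\end{algorithm}

\begin{lemma}\label{lem:guess}
Suppose that the counters satisfy \eqref{eq:LK} and are pairwise independent. For every fixed $G\in[1,n^3]$ we have $\E A(G)\le2F_q$. If $G\ge F_q$, then also
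\[
\E A(G)\ge\tfrac23F_q,\qquad\var A(G)=O(\epsilon^2GF_q),\qquad\E|\widehat F(G)-F_p|=O\bigl(\epsilon\sqrt{GF_q}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta_j=\tau_j\Psi(e^{\mu_j})$. By \eqref{eq:nodes}, $\theta_j=\sigma H_q(\mu_j)/(4G)$, that is, $a\theta_j=\Delta H_q(\mu_j)$. Applying \cref{lem:quadrature} to $q$ and to $p$ gives
\begin{equation}\label{eq:sums}
R_q+a\sum_j\theta_j=(1\pm O(\epsilon))F_q,\qquad R_p+a\sum_j\omega(\mu_j)\theta_j=(1\pm O(\epsilon))F_p.
\end{equation}
By \eqref{eq:LK}, $y_j:=\E Y_j=1-e^{-\theta_j}\le\theta_j$. This proves the first claim. A random variable in $[0,2]$ has variance at most twice its mean, so $\var Y_j\le2\theta_j/m$. Therefore
\begin{equation}\label{eq:variance}
a\sum_j\var Y_j\le4\epsilon F_q,\qquad a^2\sum_j\var Y_j\le16\epsilon^2GF_q.
\end{equation}
The second inequality is the bound on $\var A(G)$.

Now let $G\ge F_q$. \cref{lem:profile} gives $\theta_j\le1/2$. Hence $y_j\ge\frac34\theta_j$, which gives the lower bound on $\E A(G)$. Also $y_j<1/2$, so $\phi(y_j)=\theta_j$, and Taylor's theorem gives
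\[
\phi(Y_j)=\theta_j+\phi'(y_j)(Y_j-y_j)\pm2(Y_j-y_j)^2.
\]
Multiply by $a\omega(\mu_j)$ and sum over $j$. By \eqref{eq:sums}, the first terms together with $R_p$ give $(1\pm O(\epsilon))F_p$. By \eqref{eq:variance} and pairwise independence, the linear terms have mean $0$ and variance $O(\epsilon^2GF_q)$. By \eqref{eq:variance} again, the quadratic terms have expected size $O(\epsilon F_q)$.
\end{proof}

\begin{lemma}\label{lem:correct}
Under the hypotheses of \cref{lem:guess}, \cref{alg:query} returns $(1\pm O(\epsilon))F_p$ with probability at least $0.97$.
\end{lemma}

\begin{proof}
As in~\cite{PW}, the chances of stopping too early form a geometric series. By Markov's inequality, the test at $G$ passes with probability at most $8F_q/G$. The sum over the powers of two $G>1600F_q$ is at most $0.01$. At the power of two $G\in[F_q,2F_q)$, Chebyshev's inequality gives $A(G)\ge F_q/2>G/4$ with probability $1-O(\epsilon^2)\ge0.99$. So with probability $0.98$ the algorithm stops at one of the at most $11$ powers of two in $[F_q,1600F_q]$. By Markov's inequality and a union bound, $\widehat F(G)=(1\pm O(\epsilon))F_p$ at all of them with probability $0.99$.
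\end{proof}

\subsection{Finite Precision and Randomness}\label{sec:seed}

\begin{proof}[Proof of \cref{thm:upper}]
It remains to store the sketch in few bits. The proofs above are unaffected if \eqref{eq:LK} holds only up to an additive $n^{-20}$, for all $s\le n^3$. Indeed, there are at most $n^2$ times $\tau_j$ and $a\le4n^3$. So the means in \cref{lem:guess} change by $O(n^{-15})$ and the variances by $O(n^{-12})$, whereas $\epsilon F_q\ge1/n$. We make three changes to each counter.

First, let $B=n^{50}$. Replace each $X_\tau$ by a sum of $B$ independent \emph{pieces}, each equal to a copy of $J$ with probability $\tau/B$ and to $0$ otherwise. Then $\E\cos(sZ)=\prod_v(1-\tau\psi(s\x(v))/B)^B$. Since $\tau\le n^{14}$, this differs from \eqref{eq:LK} by at most $n(2\tau)^2/B\le4n^{-21}$.

Second, generate each piece from $O(L)$ uniform bits by its quantile function, and round it to a multiple of $n^{-101}$. With a suitable constant in $O(L)$, the result can be coupled to be within $n^{-100}$ of the ideal piece, except with probability $n^{-100}$. This changes $\E\cos(sZ)$ by $O(n^{-46})$. Each counter is now a multiple of $n^{-101}$ of polynomial size, so it takes $O(L)$ bits.

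Third, $e^{isZ}$ is a product of $nB$ unit complex numbers, each depending on its own block of $O(L)$ bits. Generate these blocks by \cref{thm:GKM} with $\eta=n^{-21}$, from a seed of $r=O(L\log^2L)$ bits. (Jayaram and Woodruff~\cite{JW} used this generator to derandomize other linear sketches.) The seeds of different counters need only be pairwise independent. We take them to be values of one random affine map over the field of size $2^r$, which takes $2r$ bits to store.

By \eqref{eq:counters}, the total space is $O(\mathcal S(P,\ell)+L\log^2L)$. By \cref{thm:endpoints} and \cref{lem:correct}, a query succeeds with probability at least $0.95$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

In this section we prove \cref{thm:lower}. Notation from \cref{sec:upper} is not carried over.

An $S$-bit algorithm consists of a random string and, for each value of that string, a deterministic automaton with at most $2^S$ states. A clock, and with it fresh coins at each step, costs $O(L)$ extra bits, which does not affect the theorem once $\epsilon_0$ is small. By taking the median of a constant number of copies, we may assume that each query fails with probability at most $1/100$.

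We hide many random bits in the magnitudes of groups of coordinates, and show that the algorithm reveals most of them. We then show that the algorithm sees only $O(S/L)$ real linear measurements in total, and that each measurement reveals $O(1)$ of the bits.

\subsection{The Hard Instance}

Let $w$ be the largest even integer with $w^{38}\le n$, and let $\lambda=\frac14\ln w=\Theta(L)$. The hypotheses of \cref{thm:lower} give $P\lambda\ge2$ and $\epsilon^{-2}\le e^\lambda$. All $o(1)$ terms are uniform as $n\to\infty$. Let
\[
K=1+\Bigl\lfloor\frac1{500P}\Bigr\rfloor,\qquad N=\max\{1,\lfloor\sqrt{\ell\lambda}\rfloor\},\qquad m=\lfloor c\,\epsilon^{-2}\rfloor,
\]
where $c\in(0,1)$ is a small constant fixed in \cref{lem:decode}. We choose $\epsilon_0$ so that $m\ge1000$.

The coordinates are divided into $K$ \emph{bands} $I_1,\ldots,I_K$. Each band has $N$ \emph{levels}, and each level has $m$ \emph{groups}. The total number of groups is
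\begin{equation}\label{eq:groups}
\mathcal N=KNm=\Omega\bigl(\epsilon^{-2}P^{-1}\sqrt{1+\ell L}\bigr).
\end{equation}
For $j\in[N]$, put $t_j=j/N$ and
\[
p_j=P+\frac{\ell t_j}2,\qquad A_j=w^{11}e^{\lambda t_j},\qquad a_j=\lambda\Bigl(P(1-t_j)+\frac{\ell(1-t_j^2)}4\Bigr).
\]
Then $p_j\in[P,P+\ell]$, $p_j\le3P/2$, and $0\le a_j\le5P\lambda/4$. Each group in level $j$ of band $k$ consists of
\[
s_{k,j}=\bigl\lceil\lambda\exp\bigl(500P\lambda(k-1)+a_j\bigr)\bigr\rceil
\]
coordinates. The number of coordinates used is $D\le2\lambda^3e^{13\lambda/4}\le w$, and we ignore the others.

The levels lie on a parabola:
\[
a_{j'}+p_j\lambda t_{j'}=\lambda\Bigl(P+\frac{\ell(1+t_j^2)}4\Bigr)-\frac{\ell\lambda(t_j-t_{j'})^2}4.
\]
If $j\ne j'$, then $N\ge2$ and so $N^2\le\ell\lambda$. Hence, for all $j$ and $j'$,
\begin{equation}\label{eq:parabola}
s_{k,j'}A_{j'}^{p_j}\le2e^{-(j-j')^2/4}\,s_{k,j}A_j^{p_j}.
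\end{equation}

\begin{definition}[the experiment for band $k$]
Draw the following independently of each other and of the random string.
\begin{description}
\item[Prefix.] Let $T=w^8$. The vectors $y_1,\ldots,y_T\in\Z^D$ have independent $\mathrm{Binomial}(w^{28},1/2)$ coordinates. Feed them to the algorithm one after another, and let $Y=\sum_ty_t$. The \emph{transcript} consists of the random string and the state after each $y_t$. The prefix is the same for all $k$.
\item[Signal.] Each group $Q$ of band $k$ has a uniform bit $b_Q$. Given these bits, the vector $g$ has independent centered Gaussian coordinates, with standard deviation $b_QA_j$ on a group $Q$ of level $j$. It vanishes outside $I_k$.
\item[Noise.] The vector $\zeta_k$ has independent centered fair binomial coordinates, with $w^{10}$ trials on $I_k$ and $w^{36}$ trials on $I_1\cup\cdots\cup I_{k-1}$. It vanishes on the higher bands.
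\end{description}
An observer is shown the transcript and $W=\round g+\zeta_k-Y$, where $\round\cdot$ rounds to the nearest integer.
\end{definition}

For any integer vector $z$, the observer can continue the stream with $W+z$. The final vector is then $\round g+\zeta_k+z$.

\subsection{Decoding the Bits}

The following is a reconstruction argument in the style of Dinur and Nissim~\cite{DN}.

\begin{lemma}\label{lem:decode}
Fix a band $k$ and a level $j$. From the transcript, $W$, and the bits of the other levels of band $k$, the observer can guess the $m$ bits of level $j$ so that the expected fraction of correct guesses is at least $0.85$.
\end{lemma}

\begin{proof}
Write $p=p_j$, $A=A_j$, $s=s_{k,j}$, and $u=sA^p\ge\lambda$. Let $b\in\{0,1\}^m$ be the bits of level $j$.

A \emph{mask} is drawn as follows. Choose $r\in\{0,1\}^m$ uniformly. On each group $Q$ of level $j$ with $r_Q=1$, let $z$ have independent coordinates distributed as $\round{A\xi}$, where $\xi$ is a standard Gaussian. Let $z$ vanish elsewhere. The \emph{answer} to the mask is the output for the query $p$ after the stream is continued with $W+z$. The whole stream has length at most $4w^{37}\le n$ with probability $1-o(1)$. If it is longer, let the answer be $0$.

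Let $\Phi(b,r)$ be the expectation of $F_p$ of the final vector, given $r$ and all the bits. The observer knows the function $\Phi$.

\emph{The answer is close to $\Phi(b,r)$.} Given $r$ and the bits, the coordinates of the final vector are independent. A coordinate in level $j'$ of band $k$ has $p$th absolute moment $O(A_{j'}^p)$ and $2p$th absolute moment $O(A_{j'}^{2p})$. By \eqref{eq:parabola} and $s_{k,j'}\ge\lambda$, band $k$ contributes $O(mu)$ to the mean of $F_p$ and $O(mu^2/\lambda)$ to its variance.

Since $N\le e^{P\lambda}$, the number of coordinates in the lower bands is at most
\[
4mN\lambda\exp\bigl(500P\lambda(k-2)+\tfrac54P\lambda\bigr)\le4ms\,e^{-497P\lambda}.
\]
Each of them has $|\x(v)|^p\le|\x(v)|^{2p}\le w^{108P}=e^{432P\lambda}$. So they contribute at most $ms\le mu\le mu^2/\lambda$ to both the mean and the variance. The higher bands are zero.

Thus $\Phi(b,r)=O(mu)$, and $F_p=\Phi(b,r)\pm o(\sqrt m\,u)$ with probability $1-o(1)$. A correct answer adds an error of $O(\epsilon mu)=O(\sqrt c\sqrt m\,u)$. The stream is independent of the random string. So, if $c$ is small enough,
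\begin{equation}\label{eq:answer}
|\text{answer}-\Phi(b,r)|\le\sqrt m\,u/1000
\end{equation}
with probability at least $0.99-o(1)$.

\emph{The function $\Phi$ depends on the inner product of $b$ and $r$.} Let $\varphi(b_Q,r_Q)$ be the $p$th absolute moment of one coordinate of a group $Q$ of level $j$. Such a coordinate is distributed as $A\sqrt{b_Q+r_Q}\,\xi$ plus an error of size at most $1+w^{10}/2\le A/w$. Therefore
\[
\varphi(b_Q,r_Q)=A^p\bigl((b_Q+r_Q)^{p/2}\,\E|\xi|^p\pm e^{-8}\bigr).
\]
For $p\le1$ this follows from the subadditivity of $|\cdot|^p$ and $w^{-p}\le e^{-4P\lambda}\le e^{-8}$. For $1<p\le3/2$ the error is $O(1/w)$, by Minkowski's inequality. Since $\E|\xi|^p\ge\E\min\{\xi^2,1\}\ge1/2$ and $2-2^{p/2}\ge0.3$, the quantity
\[
\kappa=\varphi(1,1)-\varphi(1,0)-\varphi(0,1)+\varphi(0,0)
\]
satisfies $|\kappa|\ge A^p/10$. For any $b'\in\{0,1\}^m$,
\begin{equation}\label{eq:bilinear}
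\Phi(b,r)-\Phi(b',r)=C(b,b')+s\kappa\sum_Q(b_Q-b'_Q)r_Q,
\end{equation}
where $C(b,b')$ does not depend on $r$.

\emph{The decoder.} Call $b'$ \emph{plausible} if \eqref{eq:answer} holds with $b'$ in place of $b$ with probability at least $3/4$ over the mask alone. The observer outputs any plausible vector, if there is one. By Markov's inequality, the true $b$ is plausible with probability at least $0.95$.

Suppose that $b$ and $b'$ are both plausible. Then \eqref{eq:bilinear} is at most $\sqrt m\,u/500$ in absolute value for at least half of all $r$. For these $r$, the integer $\sum_Q(b_Q-b'_Q)r_Q$ lies in a fixed interval of length $\sqrt m/25$. If $b$ and $b'$ differed in at least $m/10$ places, this shifted binomial variable would take each value with probability at most $\sqrt{10/m}$. But $(\sqrt m/25+1)\sqrt{10/m}<1/2$. So they differ in fewer than $m/10$ places, and the expected fraction of correct guesses is at least $0.95\cdot0.9>0.85$.
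\end{proof}

\subsection{What the Observer Can See}

The prefix and the Fourier analysis below follow the approach of Hosseini, Lovett, and Yaroslavtsev~\cite{HLY} and of Jiang, Liu, and Yu~\cite{JLY}. The latter turn an $S$-bit algorithm into $O(S/L)$ linear measurements for one smooth input distribution. We need a separate set of measurements for each of the $K$ experiments, with the same bound on their \emph{total} number. The large noise on the lower bands makes this possible. We give a full proof.

Fix a transcript. Let $E_t$ be the set of values of $y_t$ that take the automaton from its recorded state before $y_t$ to its recorded state after $y_t$, and let $\delta_t$ be the probability of $E_t$. Given the transcript, the $y_t$ are independent, and $y_t$ has its original law conditioned on $E_t$. Denote this conditional law by $\nu_t$.

Call the transcript \emph{good} if $\delta_t\ge\delta:=2^{-S}/(100T)$ for all $t$. There are at most $2^S$ possible next states at each step, so the transcript is good with probability at least $0.99$.

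\begin{lemma}\label{lem:subspaces}
For every good transcript there are subspaces $V_k\subseteq\R^{I_k}$, $k\in[K]$, with
\[
\sum_k\dim V_k\le S/\log_2w+9
\]
and the following property. Let $z\in\Z^{I_k}$ satisfy $\norm z_2\le w^{12}$, and suppose that its orthogonal projection on $V_k$ has norm at most $w$. Then, given the transcript, the laws of $\zeta_k-Y$ and $z+\zeta_k-Y$ have total variation distance $O(1/w)$.
\end{lemma}

\begin{proof}
Let $f_k$ be the probability mass function of $\zeta_k-Y$ given the transcript. Write $\hat f(\xi)=\sum_xf(x)e^{i\inner{\xi,x}}$, and define the set of surviving frequencies
\[
\Gamma_k=\{\xi\in[-\pi,\pi]^D:|\hat f_k(\xi)|\ge e^{-w^3}\}.
\]
Let $\xi_k$ and $\xi_{<k}$ denote the restrictions of $\xi$ to $I_k$ and to the lower bands. A fair binomial variable with $R$ trials has characteristic function of modulus $|\cos(t/2)|^R\le e^{-Rt^2/8}$ for $|t|\le\pi$. Since $|\hat f_k|=|\hat\zeta_k|\prod_t|\hat\nu_t|$, every $\xi\in\Gamma_k$ satisfies
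\begin{equation}\label{eq:survive}
\norm{\xi_k}_2\le w^{-3},\qquad\norm{\xi_{<k}}_2\le w^{-16},\qquad\rho(\xi):=\frac1T\sum_t\bigl(1-|\hat\nu_t(\xi)|^2\bigr)\le2w^{-5}.
\end{equation}
The last bound uses $1-x\le-\ln x$. If $y,y'$ are independent samples of $\nu_t$ for a uniform $t$, then $\rho(\xi)=\frac12\E|1-e^{i\inner{\xi,y-y'}}|^2$. Hence $\sqrt\rho$ is subadditive on $\R^D$.

\emph{The subspaces.} For each $k$, greedily choose \emph{generators} $\xi\in\Gamma_k$ such that $\xi_k$ is at distance more than $w^{-13}$ from the span of the restrictions to $I_k$ of those already chosen for band $k$. Let $V_k$ be the span of these restrictions when the process stops. Then $\xi_k$ is within $w^{-13}$ of $V_k$ for every $\xi\in\Gamma_k$. The total number of generators is $d=\sum_k\dim V_k\le w$.

\emph{The dimension bound.} Form the $w^d$ combinations of all the generators with coefficients in $\{0,\ldots,w-1\}$. By \eqref{eq:survive} and subadditivity, each combination $\xi$ has $\rho(\xi)\le w^4\cdot2w^{-5}\le1/2$.

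Let $\eta$ be the difference of two combinations with different coefficients, and let $k$ be the lowest band in which the coefficients differ. Consider $\eta_k$.
\begin{itemize}
\item The generators of the bands below $k$ cancel.
\item The generators of band $k$ contribute a vector of norm at most $w^2\cdot w^{-3}$. Its norm exceeds $w^{-13}$, as one sees from the last generator whose coefficients differ.
\item The generators of the bands above $k$ contribute norm at most $w^2\cdot w^{-16}$, by \eqref{eq:survive}.
\end{itemize}
So $w^{-13}/2\le\norm{\eta_k}_2\le1$. Under the \emph{unconditioned} law of $y_t$,
\[
\bigl|\E e^{i\inner{\eta,y_t}}\bigr|\le\exp\bigl(-w^{28}\norm{\eta_k}_2^2/8\bigr)\le e^{-w^2/32}\le w^{-w}.
\]
The Gram matrix of the $w^d\le w^w$ characters $y\mapsto e^{i\inner{\xi,y}}$ therefore has norm at most $2$. Bessel's inequality, applied to the indicator of $E_t$, gives $\sum_\xi|\delta_t\hat\nu_t(\xi)|^2\le2\delta_t$, where the sum is over the combinations. Divide by $\delta_t^2$ and average over $t$ to get
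\[
\frac{w^d}2\le\sum_\xi(1-\rho(\xi))\le\frac2\delta.
\]
Thus $w^d\le400w^8\,2^S$, which is the dimension bound.

\emph{Invariance under the shift.} For $z$ as in the statement and $\xi\in\Gamma_k$,
\[
|\inner{\xi,z}|\le w^{-3}\cdot w+w^{-13}\cdot w^{12}\le\theta:=2/w.
\]
Let $\chi$ be the $2\pi$-periodic trapezoid that equals $1$ on $[-\theta,\theta]$, vanishes for $2\theta\le|t|\le\pi$, and is linear in between. Then $\chi(t)=\sum_{l\in\Z}h(l)e^{ilt}$, where
\[
h(l)=\theta\,h_1(\theta l),\qquad h_1(x)=\frac{\cos x-\cos2x}{\pi x^2}.
\]
Since $h_1'$ is integrable, $\sum_l|h(l)-h(l-1)|=O(\theta)$.

Put $\tilde f(x)=\sum_lh(l)f_k(x-lz)$. The Fourier transform of $f_k-\tilde f$ is $\hat f_k(\xi)(1-\chi(\inner{\xi,z}))$. It vanishes on $\Gamma_k$ and is at most $e^{-w^3}$ in modulus elsewhere. By Fourier inversion, $\norm{f_k-\tilde f}_\infty\le e^{-w^3}$. Moreover,
\[
\sum_x|\tilde f(x)-\tilde f(x-z)|\le\sum_l|h(l)-h(l-1)|=O(\theta).
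\]
The support of $f_k$ has at most $(3w^{36})^D\le e^{w^2}$ points. Summing over the supports of $f_k$ and of its translate,
\[
\sum_x|f_k(x)-f_k(x-z)|\le O(\theta)+4e^{w^2}e^{-w^3}=O(1/w).\qedhere
\]
\end{proof}

\subsection{Leverage and the Final Count}

\begin{lemma}\label{lem:leverage}
Fix a good transcript and a band $k$. For each group $Q$ of the band, consider any guess for $b_Q$ that depends on $W$ and on the other bits of the band, and let $\pi_Q$ be the probability that it is correct. Then
\[
\sum_Q\bigl(\pi_Q-\tfrac12-o(1)\bigr)\le2\dim V_k.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection on $V_k$. Given the bits, $\Pi g$ is a centered Gaussian vector with covariance $\Sigma=\sum_Qb_Q\Sigma_Q$. Here $\Sigma_Q$ is the covariance that group $Q$ contributes when $b_Q=1$. Define the \emph{leverage} $\lev_Q=b_Q\tr(\Sigma^+\Sigma_Q)$, where $\Sigma^+$ is the pseudoinverse. Then
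\begin{equation}\label{eq:leverage}
\sum_Q\lev_Q=\operatorname{rank}\Sigma\le\dim V_k.
\end{equation}

Fix bits with $b_Q=1$. Let $g$ be the signal for these bits, and let $g'$ be the signal when $b_Q$ is changed to $0$. We claim that $\Pi g$ and $\Pi g'$ have total variation distance at most $2\lev_Q$. This is trivial if $\lev_Q>1/2$. Otherwise, after a linear change of variables on the range of $\Sigma$, the two covariances are $I$ and $I-H$, where $H\succeq0$ and $\tr H=\lev_Q$. If $H$ has eigenvalues $h_l\le1/2$, the relative entropy of the second Gaussian with respect to the first is
\[
\frac12\sum_l\bigl(-h_l-\ln(1-h_l)\bigr)\le\frac12\sum_lh_l^2\le\frac12\lev_Q^2.
\]
Pinsker's inequality proves the claim.

Couple $g$ and $g'$ so that $\Pi g=\Pi g'$ except with probability $2\lev_Q$. When they are equal, $z=\round g-\round{g'}$ has $\norm{\Pi z}_2\le\sqrt D\le w$. Also $\E\norm g_2^2$ and $\E\norm{g'}_2^2$ are at most $w^{23.5}$, so $\norm z_2\le w^{12}$ with probability $1-o(1)$. By \cref{lem:subspaces}, the two laws of $W$ have total variation distance at most $2\lev_Q+o(1)$. Averaging over the other bits,
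\[
\pi_Q\le\tfrac12+\E[\lev_Q\mid b_Q=1]+o(1)=\tfrac12+2\,\E\lev_Q+o(1).
\]
Now sum over $Q$ and apply \eqref{eq:leverage}.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
Apply \cref{lem:decode} to every level of every band. Averaged over all $\mathcal N$ groups, the guesses are correct with probability at least $0.85$. The guess for $b_Q$ uses only the transcript, $W$, and bits other than $b_Q$. The transcript is good with probability at least $0.99$, and in that case \cref{lem:subspaces,lem:leverage} apply. Hence
\[
0.85\le0.01+\frac12+o(1)+\frac{2(S/\log_2w+9)}{\mathcal N}.
\]
So $S/\log_2w+9\ge\mathcal N/10$. Since $\mathcal N\ge m\ge1000$, we get $S=\Omega(\mathcal NL)$, which is $\Omega(\mathcal S(P,\ell))$ by \eqref{eq:groups}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\cref{thm:main} settles the space complexity of the frequency moment case of Nelson's problem. For exponents bounded away from zero, choosing $p$ after the stream costs a factor of $\Theta(\sqrt{\log n})$. The same parabola appears on both sides of the proof. It is the curve on which the levels of the hard instance lie, and it is the logarithm of the jump density of the optimal sketch.

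\subsection{Open Questions}

We have optimized only the space. The implementation in \cref{sec:seed} takes polynomial time per update, and we have not bounded the scratch memory used within an update. It would be useful to obtain the same space with polylogarithmic update time. The constant $1/400$ in the lower bound is not optimized either, and we have not determined the complexity for $\epsilon$ close to $n^{-1/2}$.

When all the estimates must be correct at once, \cref{rem:forall} loses a factor of $\log(L/\epsilon)$. The hard instance contains $\sqrt L$ separate problems, which suggests that part of this loss is necessary.

\begin{conjecture}
For a small constant $\epsilon$, an algorithm whose estimates of $F_p$ are simultaneously correct for all $p\in[1,2]$, with probability $2/3$, needs $\Omega(\log^{3/2}n\log\log n)$ bits.
\end{conjecture}

\end{document}
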